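\documentclass[amsmath,amssymb,aps,pre,reprint]{revtex4-1}

\begin{document}

\title{Localized states near collapse in periodically forced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodically forced localized pattern loses more and more wavelengths per cycle as the mean forcing approaches a ``cliff'' at which the whole pattern collapses. Simulations of the Swift--Hohenberg equation suggested that the corresponding regions of parameter space shrink exponentially and accumulate at the cliff, behavior that the existing adiabatic theory does not capture. We show that the sequence of regions is finite and derive the law it follows. For weak, slow forcing the loss per cycle is given by the discriminant of Hill's equation, and the exponent is fixed by a square root singularity of the unforced front speed. This result assumes the stability of one unforced front, which we prove for the amplitude equation of the weakly subcritical problem. For strong forcing we obtain the entire sequence in the real cubic-quintic amplitude equation, in the limit of long periods and with no stability assumption.
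\end{abstract}

\maketitle

Patches of pattern surrounded by a uniform background occur in fluids, optical cavities and dryland vegetation \cite{knobloch15,zelnik13}. Under steady forcing their fronts are pinned over an interval of parameter values \cite{pomeau86,burke06}. Gandhi, Beaume and Knobloch \cite{gbk} showed that oscillatory forcing divides parameter space into regions in which a patch gains or loses a given number of wavelengths per cycle, and explained these regions by integrating the unforced depinning rates over a cycle. As they pointed out, this theory fails next to the cliff beyond which the pattern collapses. There they found plateaus of width proportional to $e^{-1.02n}$, where $n$ is the number of wavelengths lost, and suggested that these accumulate at the cliff. Subsequent work developed Riccati and Mathieu descriptions of the resonances \cite{gbk2,gkb3,glutsyuk} and constructed canard trajectories \cite{gbk4}. The collapse threshold of a uniform state is understood \cite{ritchie19}, and so is the speed of slowly forced fronts that remain bistable throughout the cycle \cite{abc99,ding24}. To our knowledge none of this work determines the loss near the cliff. In this Letter we do so. The mechanism is that the pattern lingers near its unstable branch, where its amplitude is reduced and the front consumes it faster.

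We consider the model of Ref.~\cite{gbk},
\begin{equation}
\partial_tu=-(1+\partial_x^2)^2u+F(u,r),\quad F=ru+bu^2-u^3,
\label{she}
\end{equation}
with $r=r_0+\rho\sin(2\pi t/T)$ and $b>\sqrt{27/38}$. For constant $r$, the periodic state of wavelength $\ell$ disappears in a fold at $r=r_p$. We treat one front of a long localized state, with $u=0$ on the left and a spatially periodic solution $P(x,t)$ on the right. The cliff $r_0=r_c$ is the fold at which the $T$-periodic pattern $P$ ceases to exist, and $\delta=r_0-r_c$. As in the phase diagram of Ref.~\cite{gbk}, region $n$ consists of the values of $r_0$ at which the mean loss per cycle lies within $1/2$ of the integer $n$.

Our first result holds for all $b$, $\rho$ and $T$.

\emph{(I) Let $u$ be a bounded solution with $e^{px}(u-P)\in L^2$ at $t=0$, for some $p>0$. If $P$ does not decay, the mean length of pattern lost per cycle is at most}
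\begin{equation}
T\,(r_0+b^2/3+4p^2+8p^4)/p.
\label{bound}
\end{equation}

Indeed, $v=e^{px}(u-P)$ obeys $v_t=-[1+(\partial_x-p)^2]^2v+F_u(\tilde u,r)v$, with $\tilde u$ between $u$ and $P$. Here $F_u\le r+b^2/3$, and the real part of the symbol $-[1+(ik-p)^2]^2$ has maximum $4p^2+8p^4$. Thus $\|v\|_2$ grows at a mean rate no larger than $r_0+b^2/3+4p^2+8p^4$, and $u-P\to0$ ahead of any point that moves faster than this rate divided by $p$. For the parameters of Ref.~\cite{gbk} ($b=1.8$, $r_0<-0.2593$) and $p=1/3$, the bound is $4.1\,T$. It stays finite at the cliff, so infinitely many regions cannot accumulate there.

To find the widths of the regions we make two assumptions about the \emph{unforced} problem at $r=r_p$.

(A1) The fold of the even periodic state $u_p$ is nondegenerate, and all other even $\ell$-periodic modes are damped. We normalize the null vector $v_p$ by $\langle(3u_p-b)v_p^3\rangle=\langle v_p^2\rangle$, where brackets denote spatial averages, and put $K=\langle u_pv_p\rangle/\langle v_p^2\rangle>0$.

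(A2) There is a retreating front $U$, with $U(x+\ell,t+T_p)=U(x,t)$, that is linearly stable in the following sense. Let $\chi(x)$ be a smooth step from $0$ to $1$, and let $\mathcal X$ have the norm $\|(1+e^{px})v\|_{H^1}$ for some $p>0$. Then $U-\chi u_p\in\mathcal X$, and the linearized evolution over time $T_p$ followed by a shift by $\ell$ is an operator $\mathcal M$ on $\mathcal X$ with a simple eigenvalue $1$ and eigenfunction $\partial_tU$. The rest of its spectrum lies strictly inside the unit circle.

Assumption (A2) says that the front is pushed \cite{vs03}. The exponential weight, used as in Ref.~\cite{sattinger76}, suppresses the neutral amplitude and phase modes of the pattern ahead of it. We show below that the annihilation rate at constant $r>r_p$ then has the form
\begin{equation}
\frac1{T^{\rm dpn}}=\frac1{T_p}-\frac1\gamma\sqrt{K(r-r_p)}+\mathcal O(r-r_p).
\label{static}
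\end{equation}
This defines $\gamma$. We take $\gamma>0$, meaning that a stronger pattern retreats more slowly.

\emph{(II) Assume (A1) and (A2). Let $r(t)-r_p=\mathcal O(\epsilon^2)$ over a time $\mathcal O(1/\epsilon)$, and let $\psi$ be a positive solution of}
\begin{equation}
\ddot\psi=K[r(t)-r_p]\psi
\label{hill}
\end{equation}
\emph{with $\dot\psi/\psi=\mathcal O(\epsilon)$. Suppose that initially $P=u_p+(\dot\psi/\psi)v_p+\mathcal O(\epsilon^2)$ and that $u-\chi P$ is within $\mathcal O(\epsilon)$ of $U-\chi u_p$ in $\mathcal X$. Then the time $t_j$ of the $j$th annihilation satisfies}
\begin{equation}
j=\frac{t_j-t_0}{T_p}-\frac1\gamma\ln\frac{\psi(t_j)}{\psi(t_0)}+\mathcal O(\epsilon).
\label{master}
\end{equation}
\emph{For periodic forcing with $\rho$ and $\delta\ge0$ of order $\epsilon^2$ and $T$ of order $1/\epsilon$, the mean loss per cycle is}
\begin{equation}
n=n_*-\frac1\gamma\,{\rm arccosh}\frac{D(\delta)}2+\mathcal O(\epsilon),\qquad n_*=\frac T{T_p},
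\label{law}
\end{equation}
\emph{uniformly down to $\delta=0$. Here $D(\delta)$ is the trace of the period map of Eq.~(\ref{hill}), evaluated a distance $\delta$ above the largest $r_0$ at which this trace equals $2$.}

The error in Eq.~(\ref{law}) is much less than one wavelength, so the formula resolves individual regions. The discriminant factorizes as $D-2=D'(0)\,\delta\prod_{k\ge1}(1+\delta/\delta_k)$, where the $\delta_k>0$ locate the higher periodic eigenvalues \cite{magnus66}. When $\delta\sum_k\delta_k^{-1}\ll1$ the product may be dropped, and region $n\le n_*-1/2$ has width
\begin{equation}
\Delta r_n\simeq\frac{4\sinh(\gamma/2)}{D'(0)}\,\sinh[\gamma(n_*-n)].
\label{width}
\end{equation}
\emph{Successive widths therefore decrease by the factor $e^{-\gamma}$, independently of $\rho$ and $T$, until the sequence ends at $n_*$.} For large $S=(2T/\pi)\sqrt{2K\rho}$ the lowest Mathieu band has width $e^{-S}$, up to algebraic factors \cite{dlmf}. Hence $D'(0)$ is of order $e^S$, and Eq.~(\ref{width}) covers about $S/\gamma$ regions.

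The same exponent appears at fixed $\rho$ and large $T$, provided the front is close to $U$ when $r$ approaches its minimum. We take $\epsilon=T^{-1/2}$, measure $t$ from the minimum, and put $\tau=(2\pi/T)^{1/2}(2K\rho)^{1/4}t$. To leading order Eq.~(\ref{hill}) becomes $\psi_{\tau\tau}=(\nu-\frac12+\frac14\tau^2)\psi$, with $\nu=(T\delta/2\pi)\sqrt{K/2\rho}$. Here $r_c\simeq r_p+\rho-(\pi/T)\sqrt{2\rho/K}$ is the known overshoot threshold \cite{ritchie19}. The solution arriving along the stable branch behaves as $|\tau|^{-\nu}e^{-\tau^2/4}$ for $\tau\to-\infty$ and as $\sqrt{2\pi}\,\tau^{\nu-1}e^{\tau^2/4}/\Gamma(\nu)$ for $\tau\to\infty$ \cite{dlmf}. By Eq.~(\ref{master}), the loss during a long window $|\tau|<\tau_1$ is $\gamma^{-1}[\ln\Gamma(\nu)-2\nu\ln\tau_1]$ plus terms independent of $\nu$. For small $\nu$ this gives $\delta\propto e^{-\gamma n}$ once more.

To prove (II) we first follow the pattern. Write $P=u_p+\zeta v_p+P_\perp$, with $P_\perp$ orthogonal to $v_p$. While $\zeta=\mathcal O(\epsilon)$, the damped part $P_\perp$ is driven by terms of order $\epsilon^2$ and remains of that order. Projection onto $v_p$ gives
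\begin{equation}
\dot\zeta=K(r-r_p)-\zeta^2+\mathcal O(\epsilon^3).
\label{riccati}
\end{equation}
Gronwall's inequality then yields $\zeta=\dot\psi/\psi+\mathcal O(\epsilon^2)$ over times $\mathcal O(1/\epsilon)$.

We next follow the front through one annihilation. Move the origin to $(j\ell,t_j)$ and write $u=U+\chi Q+v$, where $Q=P-u_p$. Then
\begin{align}
v_t={}&-(1+\partial_x^2)^2v-[(1+\partial_x^2)^2,\chi]\,Q+F(u,r)\nonumber\\
&-F(U,r_p)-\chi\,[F(P,r)-F(u_p,r_p)].
\label{veq}
\end{align}
The commutator has compact support. Far to the right the terms in $F$ cancel when $v=0$ and $U=u_p$, and far to the left they vanish when $v=U=0$. They therefore define a polynomial in $(v,Q,r)$ with values in $\mathcal X$, and Eq.~(\ref{veq}) is a smooth semilinear parabolic equation in that space.

During one step $Q=\zeta(t_j)v_p+\mathcal O(\epsilon^2)$, because $\dot\zeta=\mathcal O(\epsilon^2)$. Let $v_j=\mathcal O(\epsilon)$ be the value of $v$ at the start of the step, and put $t_{j+1}=t_j+T_p+\vartheta_j$ with $\vartheta_j=\mathcal O(\epsilon)$. After the next shift of origin,
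\begin{equation}
v_{j+1}=\mathcal Mv_j+\zeta(t_j)\,g+\vartheta_j\,\partial_tU+\mathcal O(\epsilon^2).
\label{map}
\end{equation}
The fixed function $g\in\mathcal X$ is the linear response to $Q=v_p$, including the term $[\chi(x+\ell)-\chi(x)]v_p$ produced by the shift.

Let $\Pi$ be the spectral projection of $\mathcal M$ onto $\partial_tU$, and define $\gamma$ by $\Pi g=-(T_p^2/\gamma)\,\partial_tU$. By continuity we can choose $\vartheta_j$ so that $\Pi v_{j+1}=0$; this choice defines the annihilation times. On the kernel of $\Pi$ the operator $\mathcal M$ is a contraction in an equivalent norm, so $v_j$ remains $\mathcal O(\epsilon)$ for all $j$. Applying $\Pi$ to Eq.~(\ref{map}) gives $\vartheta_j=T_p^2\zeta(t_j)/\gamma+\mathcal O(\epsilon^2)$ for $j\ge1$, that is,
\begin{equation}
\int_{t_j}^{t_{j+1}}\Big(\frac1{T_p}-\frac\zeta\gamma\Big)dt=1+\mathcal O(\epsilon^2).
\label{step}
\end{equation}
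The first step contributes a single error $\mathcal O(\epsilon)$. Summing over $\mathcal O(1/\epsilon)$ steps proves Eq.~(\ref{master}). Constant forcing, for which $\zeta\simeq\sqrt{K(r-r_p)}$, gives Eq.~(\ref{static}).

For periodic forcing we append the forcing as a harmonic oscillator, so that Eq.~(\ref{riccati}) holds on a smooth center manifold. The period map for $\zeta/\epsilon$ is then a smooth $\mathcal O(\epsilon)$ perturbation of the M\"obius map of the Riccati equation. For $\delta>0$, Eq.~(\ref{hill}) has two positive Floquet solutions with multipliers $e^{\pm m}$, where $2\cosh m=D$ \cite{magnus66}. They give two fixed points of the M\"obius map, which merge in a nondegenerate fold because the lowest periodic eigenvalue is simple. This fold persists, and the branch through it, parametrized by $\pm\sqrt\delta/\epsilon$, changes by $\mathcal O(\epsilon)$. On the stable branch, therefore, $\int_0^T\zeta\,dt=m+\mathcal O(\epsilon)$. Together with Eq.~(\ref{step}) this proves Eq.~(\ref{law}).

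We now verify (A1) and (A2), and compute $\gamma$, for the amplitude equation that governs Eq.~(\ref{she}) as $b\to\sqrt{27/38}$ \cite{kozyreff06,kao12}. With $u\simeq Ae^{ix}+{\rm c.c.}$, it reads
\[
A_t=4A_{xx}+rA+q_3|A|^2A+\tfrac{16i}{19}|A|^2A_x-q_5|A|^4A,
\]
where $q_3=38b^2/9-3$ and $q_5=8820/361$. Put $R=q_3^2/4q_5$ and measure $t$, $x$ and $|A|^2$ in units of $1/R$, $2/\sqrt R$ and $q_3/2q_5$. Then
\begin{equation}
A_t=A_{xx}+\mu A+2|A|^2A-|A|^4A+i\alpha|A|^2A_x,
\label{gl}
\end{equation}
with $\mu=r/R$ and $\alpha=8/\sqrt{8820}$. Define
\[
z_0=\frac1{1-\alpha^2/4},\quad \beta=\frac1{\sqrt{734}},\quad \kappa_0=\frac{2z_0}{\sqrt{3(1+\beta^2)}},
\]
so that $\alpha z_0=2\beta\kappa_0$. We write $A=Be^{-i\beta\kappa_0x}$, which selects the pattern that survives to the lowest $\mu$. The proof of (II) applies unchanged, with real uniform $B$ playing the role of $P$. Such states obey $\dot B=B[\mu+z_0-(B^2-z_0)^2]$. Hence (A1) holds at $\mu=-z_0$, with $K=4z_0^2$ and $\zeta=4z_0^2(B/\sqrt{z_0}-1)$.

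Substitution shows that at this fold there is an exact front, of the type found in Refs.~\cite{vsh92,ponedel17}:
\[
B=\sqrt{z_0}\,q^{M/2},\quad q=\frac1{1+e^{-\xi}},\quad \xi=\kappa_0(x-\kappa_0t),
\]
where $M=1+i\beta$. Let $y=1-q$. With time in units of $\kappa_0^{-2}$, a perturbation $B\phi$ obeys $\phi_t=L\phi$, where
\begin{equation}
L\phi=\phi''+(1+\bar My)\phi'+M(2+\bar M)\,qy\,{\rm Re}\,\phi.
\end{equation}
Using $y'=-qy$ one finds
\begin{equation}
L(My)=0,\qquad L(1+M\xi y)=(2-i\beta)My.
\label{ident}
\end{equation}

In the variable $\varphi=e^{\xi/2}q^{1/2}\phi\in L^2$ the operator becomes $-H+N$. With $d=\partial_\xi+(1-3y)/2$, the operator $H$ acts on ${\rm Re}\,\varphi$ and ${\rm Im}\,\varphi$, respectively, as
\[
d^\dagger d=-\partial_\xi^2+\tfrac14-3y+\tfrac{15}4y^2,\quad dd^\dagger=-\partial_\xi^2+\tfrac14+\tfrac34y^2,
\]
while
\[
N\varphi=-i\beta y[\varphi'-\tfrac12(1+y)\varphi]+\beta(\beta+2i)\,qy\,{\rm Re}\,\varphi.
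\]
Since $d^\dagger d$ and $dd^\dagger$ share their nonzero spectrum, $H$ has a simple eigenvalue $0$ and is otherwise bounded below by $1/4$. Maximizing over $0\le y\le1$ gives $\|N\varphi\|\le\beta(\|\varphi'\|+1.05\|\varphi\|)$ and $\|\varphi'\|^2\le\langle\varphi,(H+0.35)\varphi\rangle$. For ${\rm Re}\,\omega\ge-1/8$ and $|\omega|\ge1/8$, the spectral theorem yields $\|(H+\omega)^{-1}\|\le8$ and
\[
\|N(H+\omega)^{-1}\|\le\beta\,(8\sqrt{0.6}+8.4)<0.54.
\]
The resolvent therefore exists on this set as $N$ is switched on. The spectral projection $\Pi$ for the disk $|\omega|<1/8$ retains rank one, and $\|\Pi\|\le1/(1-0.54)<2.2$. By Eq.~(\ref{ident}) the enclosed eigenvalue is zero.

Now take $p=\kappa_0/2$ in $\mathcal X$. The essential spectrum is set by the two far fields, and has real part at most $-1/4$ ahead of the front and $-z_0/\kappa_0^2$ behind it. Since $\mathcal X$ is contained in the space just used, no further eigenvalues appear, and (A2) follows.

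To compute $\gamma$, write $\Pi(iMy)=\varpi My$, so that $|\varpi|<2.2$. By Eq.~(\ref{ident}), a perturbation tending to $1$ ahead of the front grows as $(2-\beta\varpi)Myt$. A displacement of the front by $\Delta x$ corresponds to $\phi=-\kappa_0My\,\Delta x/2$. The speed thus changes by $-\kappa_0(1-\beta\varpi/2)\zeta/z_0^2$, and Eq.~(\ref{step}) gives $\gamma/\ell=z_0^2/[\kappa_0(1-\beta\varpi/2)]>0$. In the units of Eq.~(\ref{she}),
\begin{equation}
\gamma\approx\frac\pi4\sqrt{3K}\approx\frac\pi2\sqrt{3|r_p|},
\label{gamma}
\end{equation}
to within $5\%$ in this limit. At $b=1.8$ the values $\sqrt K=0.7705$ and $r_p=-0.3744$ of Ref.~\cite{gbk2} give $1.05$ and $1.66$, compared with the measured exponent $1.02$. The spread shows that $b=1.8$ is far from the limit, so this is only a check on the order of magnitude.

A different argument is needed when the forcing is strong enough for the patch to grow during part of each cycle. For this case we drop the small coefficient $\alpha\approx0.085$ and take $A$ real. The result is also the amplitude equation of the cubic-quintic Swift--Hohenberg equation. We write
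\[
\mu=\eta-1+w^2,\quad w=a\sin\pi s,\quad s=t/T\ ({\rm mod}\ 1),
\]
with $a^2=2\rho/R<1$. For $a>1/2$ the forcing crosses the Maxwell point. The intensity $z=A^2$ of the uniform pattern obeys
\begin{equation}
\dot z=2z[\eta+w^2-(z-1)^2].
\label{ode}
\end{equation}
Let $\eta_c$ be the least $\eta$ for which a positive periodic solution exists, let $z(t)$ be the largest such solution, and now put $\delta=\eta-\eta_c$. We consider fronts $A^2=z/(1+e^\theta)$, located at the zero $X(t)$ of $\theta$. Initially $-\theta_x$ is to lie between two positive constants independent of $T$. Define
\[
\lambda=4z(1-z),\quad\kappa=\frac{2z}{\sqrt3},\quad c=\kappa+\frac\lambda\kappa=\frac{6-4z}{\sqrt3},
\]
and $\Lambda(s)=\int_0^s4w(1-w)\,ds'$.

\emph{(III) Let $T\to\infty$ with $-T^{-1}\ln\delta\to\sigma\in(0,\infty]$. Define $s_*$ and $s_J$ in $(0,1)$ by}
\begin{equation}
\cos\pi s_*=-\pi a/4,\qquad\Lambda(s_J)=\min\{\sigma,\Lambda(s_*)\}.
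\label{jump}
\end{equation}
\emph{Then $z$ tends to $Z(s)$, where $Z=1-w$ for $s<s_J$ and $Z=1+w$ for $s>s_J$. The mean length lost per cycle is $T[\mathcal L+o(1)]$, with}
\begin{equation}
\mathcal L=\int_{[0,1]\setminus I}c(Z)\,ds+2\int_I\sqrt{\hat\Lambda'(s)}\,ds.
\label{L}
\end{equation}
\emph{The interval $I$ is empty if $w\le1/4$ on $[0,s_J]$. Otherwise let $s_1$ be the first time at which $w=1/4$. Then $I=[s_0,s_2]$, where $s_2=\min(s_J,1-s_1)$, $\hat\Lambda$ is the least concave majorant of $\Lambda$ on $I$, and $s_0<s_1$ is chosen so that $\hat\Lambda'(s_0)=\kappa(Z(s_0))^2$.}

Such an $s_0$ exists by continuity: $\hat\Lambda'(s_0)\le1<\kappa^2$ at $s_0=0$, whereas $\hat\Lambda'(s_0)>3/4=\kappa^2$ at $s_0=s_1$. When $I$ is empty,
\begin{equation}
\mathcal L=\frac2{\sqrt3}\Big(1-\frac{4a}\pi\cos\pi s_J\Big),\quad
\frac{d\sigma}{d\mathcal L}=\frac{\sqrt3}2\,[1-w(s_J)].
\label{slope}
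\end{equation}
The adiabatic theory \cite{gbk,ding24} corresponds to $s_J=0$, and misses a loss proportional to $T$. As $s_J$ leaves zero, $\delta$ falls exponentially with the length lost, at the rate $\sqrt3/2$ for every $a$. This is the value of $\gamma/\ell$ found above, with $\alpha=0$. The rate then decreases, and the sequence ends at $\delta=e^{-T\Lambda(s_*)+o(T)}$. On $I$ the front is pulled by its leading edge. Frozen speeds are known to underestimate such fronts \cite{avery25}, and concave majorants arise in the same way in random energy models \cite{bovier04}.

The proof of (III) begins with Eq.~(\ref{ode}). At its extrema, and hence everywhere, a positive periodic solution satisfies $|z-1|\le\sqrt{\eta+a^2}$. Such solutions exist for $\eta\ge0$, since $z=1$ is then a subsolution. For fixed $\eta<0$ and large $T$ they do not, since $z$ would violate the bound near $s=0$. Thus $\eta_c\to0$.

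A solution a finite distance below the branch $1-w$ would also violate the bound. One a finite distance above it moves to $1+w$ and stays there until $s=1$. Along subsequences, therefore, $z\to Z$ for some jump time $s_J\in[0,1]$, uniformly away from $s=0,s_J,1$. The solution $z_c$ at $\eta_c$ has multiplier $\exp\int\lambda\,dt=1$, since otherwise it would persist for smaller $\eta$. Its jump time thus satisfies $\int_0^1\lambda(Z)\,ds=0$, whose solution is $s_*$.

For $\delta>0$ we have $z>z_c$, and $E=1-z_c/z$ obeys
\[
\dot E=2\delta(1-E)+2z_c(2-z-z_c)E.
\]
The coefficient of $E$ in the last term tends to $4w(1-w)$ on $(0,s_J)$, to zero on $(s_J,s_*)$, and to $-4w(1+w)$ on $(s_*,1)$. If $s_J<s_*$ its mean is negative, and variation of constants gives $T^{-1}\ln E\to\Lambda(s_J)-\sigma$ on $(s_J,s_*)$. But $E$ is of order one there, so $\Lambda(s_J)=\sigma$. If $s_J=s_*$, integration from $s=0$ and the bound $E<1$ give $\sigma\ge\Lambda(s_*)$. This proves Eq.~(\ref{jump}).

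We turn to the front. With $q=1/(1+e^\theta)$, the amplitude equation is exactly equivalent to
\begin{equation}
\theta_t=\theta_{xx}+\theta_x^2+\lambda+\tfrac32(1-q)(\kappa^2-\theta_x^2).
\label{theta}
\end{equation}
The slope $h=-\theta_x$ satisfies
\[
h_t=h_{xx}+(1-3q)hh_x+\tfrac32q(1-q)h(\kappa^2-h^2).
\]
By the maximum principle, $h$ remains between constants $h_\pm>0$ independent of $t$ and $T$. Then $\theta_t-\theta_{xx}$ is bounded, and $|X(t+\Delta t)-X(t)|\le C(1+\Delta t)$. The depletion $V=1-\sqrt q$ satisfies $V\le e^{-h_-(x-X)}$ and obeys $V_t=V_{xx}+G$, where $G=\sqrt q\,(1-q)[2z-z^2(1+q)]$. Note that $G_V=\lambda$ at $V=0$ and $G_V=-z(2-z)<0$ at $V=1$.

We use barriers of the type introduced in Refs.~\cite{fife77,rothe81}. For frozen $z$ and a profile $\Phi(\xi)$, with $\xi=x-vt$, let $\mathcal R[\Phi]=-v\Phi'-\Phi''-G(\Phi)$. For $V_k=1-(1+e^{-k\xi})^{-1/2}$, Eq.~(\ref{theta}) gives
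\[
\mathcal R[V_k]=|V_k'|\Big[v-k-\frac\lambda k+\frac{3(1-q)}{2k}(k^2-\kappa^2)\Big].
\]
Adding $\pm\epsilon_1W$, where $W=1/(1+e^{p\xi})$, changes $\mathcal R$ by $\pm\epsilon_1Y_1W+\mathcal O(\epsilon_1^2W^2)$. The bounded function $Y_1(\xi)$ tends to $vp-p^2-\lambda$ as $\xi\to\infty$ and to $z(2-z)$ as $\xi\to-\infty$. For small $\epsilon_1$, the term $\mathcal R[V_k]$ controls the sign on bounded intervals and $Y_1$ controls it elsewhere. We obtain two barriers, each with some constant $c_0>0$.

(i) If $k=\max(p,\kappa)$ and $v$ exceeds both $p+\lambda/p$ and $k+\lambda/k$, then $\Phi=V_k+\epsilon_1W$ has $\mathcal R\ge c_0\Phi$. It exceeds $1$ at $-\infty$ and decays as $e^{-p\xi}$.

(ii) If $z>3/4$, so that $\kappa^2>\lambda$, take $p$ just below $\kappa$ and $p+\lambda/p<v<c$. Then $V_\kappa-\epsilon_1W$ has $\mathcal R\le-c_0W$. It is bounded away from $1$ and is negative at large $\xi$.

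Both inequalities survive small changes in $z$, because $|G_z|\le C|V|$. We fix a small tolerance $\epsilon$, omit intervals in $s$ of length $\epsilon$ around $s=0$, $s_J$ and the points where $Z=3/4$, and cover the rest of the cycle by finitely many intervals on each of which one barrier applies.

For the lower bound, barrier (ii) shows that outside $I$ the front moves at least at the speed $c(Z)-\epsilon$. On $I$ put $p=\sqrt{\hat\Lambda'}$, a Lipschitz function of $s$, and let $\xi$ be a coordinate moving at speed $2p$. Consider
\[
\epsilon_1e^{TJ(s)-p\xi}\cos\epsilon\xi,\quad J=\Lambda-\hat\Lambda-\epsilon(s-s_0)\le0,
\]
on $|\xi|<\pi/2\epsilon$. Its residual divided by its value is $\epsilon^2-\epsilon$, plus terms that vanish as $\epsilon_1\to0$ and $T\to\infty$. It is therefore a subsolution, and we start it just behind $X$. At $s=s_2-\epsilon$ it gives $V\ge e^{-C\epsilon T}$ at $\xi=0$. Since $V\le e^{-h_-(x-X)}$, the front then trails $\xi=0$ by at most $\mathcal O(\epsilon T)$. The omitted intervals also cost $\mathcal O(\epsilon T)$, so each cycle loses at least $T[\mathcal L-\mathcal O(\epsilon)]$.

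For the upper bound we follow a cycle that starts at a time $t_0$ with $s=s_J$. We take $p=\kappa(Z(s_0))$ before $I$, $p=\sqrt{\hat\Lambda'}$ on $I$, and $p=\sqrt3/2$ after $I$, or throughout if $I$ is empty. This $p$ is nonincreasing. The only point to check is the end of $I$ when $1-s_1<s_J$. In that case Eq.~(\ref{jump}) forces $a<1/2$, so $\lambda\ge3/4$ on $[s_1,s_2]$ and $\hat\Lambda'\ge3/4$.

Outside $I$ we have $\lambda/\kappa\le p\le\kappa$, so barrier (i) allows any speed above $c(Z)$. On $[s_0,s_1]$ the function $\Lambda$ is convex, so $p$ is constant and $p\ge\kappa$. On $[s_1,s_2]$ we have $\kappa^2\le\lambda$. In both cases barrier (i) allows any speed above $p+\lambda/p$. Moreover $\int_I(p+\lambda/p)\,ds=2\int_Ip\,ds$, because $\lambda=p^2$ on the contact set of $\hat\Lambda$ and on average over each chord. On the omitted intervals we use $\Phi=e^{-p\xi}$ with a large fixed speed. Since $p$ is nonincreasing, each barrier dominates the preceding one, where that is below $1$, after a bounded shift. We obtain a barrier $\Phi$ located at $X(t_0)+TY(s)+\mathcal O(1)$, with $Y(s_J)=\epsilon$ and $\mathcal L\le Y(s_J+1)\le\mathcal L+\mathcal O(\epsilon)$.

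It remains to control the tail inherited from earlier cycles. For $0<p_0<h_-$ let
\[
\Psi=\exp\Big[-p_0\big(x-X(t_0)\big)+\int_{t_0}^t(\lambda+2p_0^2)\,dt'\Big],
\]
so that $V\le\Psi$ at $t_0$. The residual of $\Phi+\Psi$ is at least $c_0\Phi+p_0^2\Psi-C\Psi(\Phi+\Psi)$. Thus $\min(1,\Phi+\Psi)$ is a supersolution provided $\Psi$ is small wherever $\Phi\le1$. On that set
\begin{equation}
T^{-1}\ln\Psi\le\int_{s_J}^s\lambda(Z)\,ds'+2p_0^2-p_0Y(s)+o(1).
\label{tail}
\end{equation}
The integral is negative except at $s=s_J$ and, when $s_J=s_*$, at $s=s_J+1$. At both points $Y>0$. For the second point, note that the speed is at least $2/\sqrt3$ on $[0,1/6]$ and positive up to $s_*$, while $\int_{s_*}^1c\,ds\ge(1-4/\pi)/\sqrt3$. Hence $\sqrt3\,\mathcal L\ge4/3-4/\pi>0$. By compactness, the right side of Eq.~(\ref{tail}) is negative throughout the cycle when $p_0$ is small. Each cycle therefore loses at most $T[\mathcal L+\mathcal O(\epsilon)]$, and letting $\epsilon\to0$ proves (III).

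We have shown that the decay regions next to the cliff form a finite sequence whose exponential compression is set by the unforced problem. Close to the cliff the pattern follows its unstable branch, and the front speed continues smoothly through the fold onto that branch. The growth rate of the instability and the excess speed of the front both vanish linearly with $\zeta$, and their ratio is the constant $\gamma/\ell$. An adiabatic theory built on the stable branch cannot detect this effect. The results have definite limits. We have not proved (A2) at $b=1.8$, and (III) omits both the term in $\alpha$ and the pinning of the fronts. We have also not determined how each region divides into a plateau and transition zones. Equation~(\ref{static}) shows how $\gamma$ can be measured with constant forcing, which would allow a direct test of Eq.~(\ref{law}) in the Swift--Hohenberg equation and in models of seasonally forced vegetation.

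\end{document}
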